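\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}


\begin{document}

\title{A short proof of the Weyl formula for interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lakshtanov and Vainberg on the distribution of anisotropic interior transmission eigenvalues. One commutator estimate and Kahan's argument for nearly Hermitian matrices reduce it to the Weyl formula for the Dirichlet problem. Neither asymptotics of the resolvent kernel nor a Tauberian theorem is needed. The proof also gives a better bound in the left half-plane and a remainder estimate.
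\end{abstract}

\section{Transmission and Dirichlet eigenvalues.}

Consider a bounded domain $\mathcal O\subset\mathbb R^d$ with a smooth boundary, a real symmetric matrix $A(x)$ and a function $n(x)$, both smooth and positive in $\overline{\mathcal O}$. Put
$$
P(u,v)=\Big(-\Delta u,\ -\frac1n\nabla\cdot A\nabla v\Big),\qquad (u,v)\in H=L^2(\mathcal O,dx)\times L^2(\mathcal O,n\,dx).
$$
With the Dirichlet condition on both components, $P$ defines a positive self-adjoint operator $L_0$ in $H$. The number $N_0(t)$ of its eigenvalues in $[0,t]$ obeys the classical Weyl formula (see, e.g., \cite{SV}):
\begin{equation}\label{weyl}
N_0(t)\sim\alpha t^{d/2},\quad t\to\infty,\qquad
\alpha=\frac{\omega_d}{(2\pi)^d}\int_{\mathcal O}\Big(1+\frac{n^{d/2}}{\sqrt{\det A}}\Big)dx,
\end{equation}
with $\omega_d$ the volume of the unit ball. We are interested in the non-self-adjoint operator $L$ given by the same expression $P$ on the pairs $u,v\in H^2(\mathcal O)$ such that
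\begin{equation}\label{bc}
u=v,\qquad \nu\cdot\nabla u=\nu\cdot A\nabla v\qquad\text{on }\partial\mathcal O,
\end{equation}
where $\nu$ is the exterior unit normal. Its eigenvalues are the \textit{interior transmission eigenvalues} (ITE). Until Section 3, $d=2$ or $3$.

For $x\in\partial\mathcal O$ and a vector $\xi$ tangent to $\partial\mathcal O$ at $x$, set
$$
m=(\nu\cdot A\nu)\,n-1,\qquad q(\xi)=(\nu\cdot A\nu)(\xi\cdot A\xi)-(\nu\cdot A\xi)^2-|\xi|^2 .
$$
\begin{assumption}\label{ass}
At every boundary point, $m\neq0$ and $q(\xi)\ne0$ for $\xi\ne0$.
\end{assumption}
We write $\sigma=1$ if $m\,q(\xi)>0$ at all boundary points for all $\xi\neq0$, and $\sigma=-1$ otherwise. These are the hypotheses and the sign of \cite{LV} in invariant form. Indeed, $q(\xi)=(\det A-1)|\xi|^2$ if $d=2$. If $d=3$, the determinant required to be positive in \cite{LV} is that of the form $q$.

E.~Lakshtanov and B.~Vainberg \cite[Th.~2.1]{LV} showed that (\ref{weyl}) then holds for the ITE as well. They deduced this from the parameter-ellipticity of the problem \cite{LV1} and from theorems of K.~Boimatov and A.~Kostyuchenko \cite{BK} on the spectral asymptotics of non-self-adjoint systems. The usual way to prove such asymptotics is to approximate the kernel of a power of the resolvent, find the asymptotics of its trace, and apply a Tauberian theorem. H.-M.~Nguyen and Q.-H.~Nguyen \cite{NN} treated the present problem by the trace method, with merely continuous coefficients, and L.~Robbiano \cite{R} treated the case $A=I$, which Assumption \ref{ass} excludes. For scalar $A$, V.~Petkov and G.~Vodev \cite{PV} compared $L$ with $L_0$ through a parametrix for the Dirichlet-to-Neumann map and estimates of a determinant.

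We also compare $L$ with $L_0$, but only in the Hilbert--Schmidt norm $\|\cdot\|_{\HS}$, and we count eigenvalues by the min-max principle. The ingredients have a long history. Resolvents for different boundary conditions were compared by M.~Birman \cite{Bir}, and counting functions of non-self-adjoint perturbations by M.~Keldysh and by A.~Markus and V.~Matsaev, see \cite{MM}. Hilbert--Schmidt bounds were derived from the Sobolev inequality by S.~Agmon \cite[\S13]{Ag}. Step 2 below is an argument of M.~Hansmann \cite{H1}. Step 3 is the computation of W.~Kahan \cite{K} for matrices; see \cite{H2} for its use in Hilbert space and \cite{BS} for a related result on limit distributions of eigenvalues of matrices. Our contribution is the way these are combined, through estimate (\ref{hs}) and identity (\ref{disc}).

Besides (\ref{weyl}) and elementary facts on compact operators and Sobolev spaces, we use two classical theorems. The first is Lidskii's theorem \cite[Ch.~III, \S8]{GK}: if $T$ is a Hilbert--Schmidt operator and $\mu_j$ are its non-zero eigenvalues, then $\operatorname{tr}T^2=\sum\mu_j^2$. Here and below, eigenvalues are repeated according to their algebraic multiplicity.

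The second is the elliptic estimate with a parameter of M.~Agranovich and M.~Vishik \cite[Ch.~I]{AV}. Let $\Lambda\subset\mathbb C$ be a closed sector (the vertex is always at the origin). Consider a second order $2\times2$ system with two boundary conditions of order at most one and with smooth coefficients, and let $M$ be the corresponding operator in $H$. Suppose that for $\lambda\in\Lambda$ and $(\xi,\lambda)\neq0$:

(a) $\lambda$ is not an eigenvalue of the principal symbol at $(x,\xi)$, $x\in\overline{\mathcal O}$;

(b) if $\xi$ is tangent to $\partial\mathcal O$ at $x$, then the principal part of the homogeneous problem for $M-\lambda$, frozen at $x$, has no non-zero solution $e^{i\xi\cdot y}w(\nu\cdot y)$ in the half-space $\nu\cdot y<0$ which decays as $\nu\cdot y\to-\infty$.

\noindent Then $h^2M-z$ is invertible for all small $h>0$ and all $z\in\Lambda$, $|z|=1$, and for $s=0,1,\dots$
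\begin{equation}\label{av}
\|(h^2M-z)^{-1}f\|_{s+2,h}\le C_s\|f\|_{s,h},\qquad
\|f\|_{s,h}:=\sum_{|\beta|\le s}h^{|\beta|}\|\partial^\beta f\| .
\end{equation}
Here $\|\cdot\|$ is the norm in $H$. Only $s=0$ is needed when $d\le3$. For completeness we check (a) and (b); this calculation is known \cite{LV1,NN}.

\begin{proposition}\label{ell}
Let Assumption \ref{ass} hold, and let $\Lambda$ be a closed sector which contains no positive numbers and, if $\sigma=-1$, no negative numbers. Then {\rm(\ref{av})} holds for $M=L$ and $M=L_0$.
\end{proposition}

\textbf{Proof.} Condition (a) is clear. Put $a=\nu\cdot A\nu$, $b=\nu\cdot A\xi$, $c=\xi\cdot A\xi$. The decaying solutions of the frozen equations are
$$
u=c_1e^{i\xi\cdot y+\tau_1\nu\cdot y},\qquad v=c_2e^{i\xi\cdot y+a^{-1}(\tau_2-ib)\nu\cdot y},
$$
where
$$
\tau_1^2=|\xi|^2-\lambda,\qquad \tau_2^2=ac-b^2-an\lambda,\qquad \Re\tau_1,\ \Re\tau_2>0 .
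$$
(Neither square lies in $(-\infty,0]$, because $ac>b^2$ for $\xi\ne0$.) The Dirichlet condition gives $c_1=c_2=0$. Conditions (\ref{bc}) give $c_1=c_2$ and $\tau_1c_1=\tau_2c_2$. By Assumption \ref{ass}, the number $\tau_2^2-\tau_1^2=q(\xi)-m\lambda$ is not zero if $\lambda\notin\mathbb R$, if $\lambda=0$ and $\xi\ne0$, or if $\lambda<0$ and $\sigma=1$. So again $c_1=c_2=0$.
\qed

In particular, $L$ has a compact resolvent. Hence its spectrum consists of isolated eigenvalues $\lambda_j$ of finite multiplicity.

\section{Weyl asymptotics.}

Let $N(t)$ be the number of ITE with $|\lambda_j|\le t$. Write $N=N^++N^-$, where $N^+$ counts those with $\Re\lambda_j\ge0$ and $N^-$ those with $\Re\lambda_j<0$.

\begin{theorem}\label{main}
Under Assumption \ref{ass}:

1) Every closed sector which meets the real axis only at the origin contains finitely many ITE.

2) $N^+(t)\sim\alpha t^{d/2}$ as $t\to\infty$, with $\alpha$ given by {\rm(\ref{weyl})}.

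3) $N^-(t)$ is bounded if $\sigma=1$, and $N^-(t)=O(t^{(d-1)/2})$ in all cases.
\end{theorem}

\textbf{Remark.} This is Theorem 2.1 of \cite{LV} with a stronger third statement. The bounds given there for $\sigma=-1$ are $O(t)$ if $d=2$ and $O(t\ln t)$ if $d=3$.

\medskip
\textbf{Proof.} By Proposition \ref{ell}, the sectors allowed there contain no large eigenvalues. This gives 1) and the case $\sigma=1$ of 3). From now on $t$ is large, $h=t^{-1/2}$, and the constants $C$ do not depend on $t$.

Choose a Jordan basis in each root subspace of $L$, list these bases one after another, and orthonormalize. We get an orthonormal system $\{e_j\}$ in which $L$ is triangular with diagonal entries $\lambda_j$. Thus
\begin{equation}\label{schur}
(\varphi(L)e_j,e_j)=\varphi(\lambda_j)
\end{equation}
for every rational function $\varphi$ without poles on the spectrum. We do not assume that the system is complete, or even non-empty.

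\medskip
\textit{Step 1. The two resolvents are close.} We claim that
\begin{equation}\label{hs}
\|K_\pm\|_{\HS}^2\le Ch^{1-d},\qquad K_\pm=(h^2L\mp i)^{-1}-(h^2L_0\mp i)^{-1}.
\end{equation}
Let $w=K_\pm f$. Then $(h^2P\mp i)w=0$, and $\|w\|_{2,h}\le C\|f\|$ by (\ref{av}). Take $\rho\in C^\infty(\overline{\mathcal O})$ which is positive in $\mathcal O$ and equals the distance to $\partial\mathcal O$ near $\partial\mathcal O$. The function $\rho w$ satisfies the Dirichlet condition, and $(h^2L_0\mp i)(\rho w)=h^2[P,\rho]w$. The commutator has order one, so (\ref{av}) gives
$$
\|\rho w\|_{2,h}\le Ch\|w\|_{1,h}\le Ch\|f\|.
$$
The Sobolev inequality in the domains $h^{-1}\mathcal O$, which satisfy a uniform cone condition, reads
\begin{equation}\label{sob}
\sup|g|\le Ch^{-d/2}\|g\|_{s,h},\qquad s>d/2 .
\end{equation}
We apply it with $s=2$ to $g=(1+\rho/h)w$ and obtain
$$
|(K_\pm f)(x)|\le Ch^{-d/2}\big(1+\rho(x)/h\big)^{-1}\|f\|,\qquad x\in\mathcal O .
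$$
For fixed $x$, this bounds the norms of the two components of $f\mapsto(K_\pm f)(x)$ as functionals on $H$. Hence, for an orthonormal basis $\{f_l\}$ of $H$,
$$
\|K_\pm\|^2_{\HS}\le C\int_{\mathcal O}\sum_l|(K_\pm f_l)(x)|^2dx
\le Ch^{-d}\int_{\mathcal O}\frac{dx}{(1+\rho/h)^2}\le Ch^{1-d}.
$$

\medskip
\textit{Step 2. The left half-plane.} Let $\Re\lambda_j<0$ and $t/2<|\lambda_j|\le t$. Since $t$ is large, 1) implies that $\Re\lambda_j\le-t/4$, and so $\Re\,(h^2\lambda_j-i)^{-1}\le-1/16$. On the other hand, $\Re\,((h^2L_0-i)^{-1}e_j,e_j)\ge0$ because $L_0\ge0$. By (\ref{schur}), $\|K_+e_j\|\ge1/16$. Therefore
$$
N^-(t)-N^-(t/2)\le16^2\|K_+\|^2_{\HS}\le Ct^{(d-1)/2}.
$$
Adding these inequalities for $t,t/2,t/4,\dots$, down to a fixed large number, we get 3).

\medskip
\textit{Step 3. Passage to a self-adjoint operator.} Put
$$
T=(I+h^4L^2)^{-1},\qquad T_0=(I+h^4L_0^2)^{-1},\qquad\text{so that}\quad T-T_0=\frac{K_+-K_-}{2i}.
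$$
The operator $T_0$ is Hilbert--Schmidt by (\ref{weyl}), and then so is $T$ by (\ref{hs}). The non-zero eigenvalues of $T$ are $\mu_j=(1+\lambda_j^2/t^2)^{-1}$. Indeed, the corresponding root subspaces of $T$ are finite-dimensional and invariant under the resolvent of $L$, so they are spanned by root vectors of $L$. Consider the self-adjoint operator
$$
X=\sum_j(\Re\mu_j)(\,\cdot\,,e_j)e_j .
$$
Since
\begin{equation}\label{disc}
\Re\frac1{1+\zeta}-\frac12=\frac{1-|\zeta|^2}{2|1+\zeta|^2},
\end{equation}
\textit{the number of eigenvalues of $X$ in $[1/2,\infty)$ is exactly $N(t)$.}

Let us show that $X$ is close to $T_0$. Write $\Re T=(T+T^*)/2$ and $\Im T=(T-T^*)/(2i)$. By (\ref{schur}), $((\Re T)e_j,e_j)=\Re\mu_j$. So $X$ is a Hilbert--Schmidt operator orthogonal to $\Re T-X$, and
$$
\|\Re T-X\|^2_{\HS}=\|\Re T\|^2_{\HS}-\|X\|_{\HS}^2 .
$$
By Lidskii's theorem,
$$
\|\Re T\|^2_{\HS}-\|\Im T\|^2_{\HS}=\Re\operatorname{tr}T^2=\sum_j\Re(\mu_j^2)\le\sum_j(\Re\mu_j)^2=\|X\|_{\HS}^2 .
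$$
Hence $\|\Re T-X\|_{\HS}\le\|\Im T\|_{\HS}$. As $T_0$ is self-adjoint, (\ref{hs}) gives
\begin{equation}\label{close}
\|X-T_0\|_{\HS}\le\|\Im(T-T_0)\|_{\HS}+\|\Re(T-T_0)\|_{\HS}\le Ct^{(d-1)/4}.
\end{equation}

\medskip
\textit{Step 4. Counting.} Let $0<\varepsilon<1/2$. By (\ref{close}), $X-T_0$ has at most $C\varepsilon^{-2}t^{(d-1)/2}$ eigenvalues outside $[-\varepsilon,\varepsilon]$. It is therefore the sum of two self-adjoint operators, one of norm at most $\varepsilon$ and one of rank at most $C\varepsilon^{-2}t^{(d-1)/2}$. The operator $T_0$ has $N_0(rt)$ eigenvalues in $[1/2-\varepsilon,\infty)$ and $N_0(t/r)$ eigenvalues in $[1/2+\varepsilon,\infty)$, where $r^2=(1+2\varepsilon)/(1-2\varepsilon)$. By the min-max principle,
\begin{equation}\label{two}
N_0(t/r)-C\varepsilon^{-2}t^{(d-1)/2}\le N(t)\le N_0(rt)+C\varepsilon^{-2}t^{(d-1)/2}.
\end{equation}
Divide by $t^{d/2}$, let $t\to\infty$ using (\ref{weyl}), and then let $\varepsilon\to0$. This gives $N(t)\sim\alpha t^{d/2}$, and 2) follows from 3).
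\qed

\section{The remainder and higher dimensions.}

The proof of Theorem \ref{main} is complete. We record two by-products.

\begin{theorem}\label{ext}
Theorem \ref{main} holds for every $d\ge2$. Moreover,
\begin{equation}\label{rem}
N^+(t)=\alpha t^{d/2}+O(t^{d/2-1/6}),\qquad t\to\infty,
\end{equation}
and the same is true for $N(t)$.
\end{theorem}

\textbf{Remark.} For scalar $A$, smaller remainders are known \cite{PV}. For matrix $A$, the question of a remainder estimate was raised in \cite{NN}. The paper \cite{LV} also contains a separate statement, $N(t)\le\alpha t^{d/2}+O(t^{(d-1)/2})$, under additional assumptions on a branching billiard. A gap in its proof was pointed out in \cite{PV}, and we do not prove that statement.

\medskip
\textbf{Proof.} Let $d\ge4$. Fix an even $k$ with $2k-2>d/2$, and now put $T=(I+(h^2L)^k)^{-1}$, $T_0=(I+(h^2L_0)^k)^{-1}$. Each of them is a product of $k$ resolvents at non-real points. By (\ref{av}), $\|Tf\|_{2k,h}+\|T_0f\|_{2k,h}\le C\|f\|$. The function $w=(T-T_0)f$ solves $(I+(h^2P)^k)w=0$.

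Let $x\in\mathcal O$ lie at distance $\delta\ge h$ from the boundary. Put $\chi(y)=\chi_0((y-x)/\delta)$, where $\chi_0$ is smooth, is supported in the open unit ball, and equals one near the origin. Then $\chi w=T_0[(h^2P)^k,\chi]w$. Every term of the commutator contains a factor $(h\partial)^\gamma\chi=O(h/\delta)$, $|\gamma|\ge1$, so $\|\chi w\|_{2k,h}\le C(h/\delta)\|f\|$. We use (\ref{sob}) with $s=2k-2$ for $\chi w$ and $h^2P(\chi w)$, or for $w$ and $h^2Pw$ if $\delta<h$, and get
$$
|w(x)|+|h^2Pw(x)|\le Ch^{-d/2}(1+\delta/h)^{-1}\|f\|.
$$
As at the end of Step 1, it follows that
$$
\|T-T_0\|^2_{\HS}+\|h^2LT-h^2L_0T_0\|^2_{\HS}\le Ch^{1-d}.
$$

In Step 2, replace $K_+$ by $h^2LT-h^2L_0T_0$. By 1), the numbers $\zeta=h^2\lambda_j$ considered there approach the segment $[-1,-1/2]$ uniformly as $t\to\infty$. Hence $\Re\,(\zeta/(1+\zeta^k))\le-1/16$ for large $t$, while $h^2L_0T_0\ge0$, and 3) follows as before. Steps 3 and 4 apply with $\mu_j=(1+\lambda_j^k/t^k)^{-1}$ and $r^k=(1+2\varepsilon)/(1-2\varepsilon)$. Thus (\ref{two}) and Theorem \ref{main} hold in every dimension.

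Finally, $N_0(t)=\alpha t^{d/2}+O(t^{(d-1)/2})$ for the self-adjoint Dirichlet problem \cite[\S1.2]{SV}. Inequality (\ref{two}) is uniform in $\varepsilon$, and $r=1+O(\varepsilon)$ as $\varepsilon\to0$. The choice $\varepsilon=t^{-1/6}$ gives the remainder estimate for $N$, and 3) then gives (\ref{rem}).
\qed

\end{document}
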